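\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Approximate Equations of Motion for Many Kerr Black Holes
to All Orders in Their Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Einstein-Infeld-Hoffmann equations are extended to any number of Kerr
black holes with arbitrary masses and spin directions. The result is an
algebraic Hamiltonian in closed form. It contains the leading post-Newtonian
term at every order in the spins and the next-to-leading term, three-body
forces included, at every even order. Each hole is characterized by its
exterior field alone. The infinitely many couplings quadratic in the curvature
that enter are all determined by the regularity of stationary perturbations
at the horizon.
\end{abstract}
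\maketitle

In 1938 Einstein, Infeld and Hoffmann~\cite{EIH} (EIH) obtained the first
relativistic correction to Newton's equations for any number of bodies,
knowing nothing of the bodies but their exterior fields. D'Eath, and later
Thorne and Hartle~\cite{TH}, treated spinning black holes in the same spirit
and arrived at the lowest order precession equations of Barker and
O'Connell~\cite{BO}. Anderson~\cite{And} applied the EIH surface integrals to
a gyroscope in earth orbit, keeping one power of its spin and neglecting its
effect on the earth. He found a geodetic precession of $2\pi M/r$ per
revolution, in place of the $3\pi M/r$ since confirmed by Gravity Probe
B~\cite{GPB}. A Kerr black hole, however, has a multipole moment at every
order in its spin, and a full counterpart of the EIH equations must include
all of them.

A second approach replaces each body by a worldline action whose coefficients
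are adjusted to reproduce its exterior field~\cite{GR,LS}. In this way Vines
and Steinhoff~\cite{VS} summed the leading post-Newtonian terms of the
two-body Hamiltonian over all orders in the spins, and Vines~\cite{Vin} summed
the terms linear in $G$. The next-to-leading order, which is that of EIH, has
been reached one power of the spins at a time. For two bodies it is known
through the fourth power for arbitrary spin directions~\cite{PR,SHS,LY} and
has been carried to the sixth for aligned spins~\cite{BK}. For three or more
bodies I know only of the spin-orbit terms and the terms bilinear in two
different spins~\cite{HS}. (The general multipole equations of
Ref.~\cite{DSX} leave the higher moments unspecified and keep the current
moments only in lowest order.) The obstacle at high orders is that the action
may contain terms quadratic in the curvature, which the field of an isolated
hole does not determine. Two-body results of order $G^2$ with higher or
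arbitrary powers of the spins exist~\cite{Amp}, but they rest on a choice of
these terms. The corresponding Compton amplitudes have been matched to black
hole perturbation theory through the sixth power~\cite{Mat}, and their
structure to all orders is the subject of current work~\cite{All}.

In this paper I obtain the next-to-leading terms at all even orders in the
spins at once, for any number of holes and any spin directions. There are
three steps. I first find the Lagrangian of a body at rest in a stationary
field, up to an unknown quadratic form in the tidal field. I then determine
this form from the stationary perturbations of the Kerr solution. Finally I
add the velocity dependent terms, for which the linearized theory is enough.
The result is the Hamiltonian~(\ref{H}).

The system consists of $N$ holes with masses $m_I$, positions $\bm z_I$,
velocities $\bm v_I$ and spins $\bm S_I=m_I\bm a_I$. I use units with $G=c=1$
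and the signature $(-+++)$. With lengths measured in units of a typical
separation, the slowness parameter $\epsilon$ is introduced by
\begin{equation}
\bm v_I=O(\epsilon),\qquad m_I=O(\epsilon^2),\qquad
\dot{\bm v}_I,\ \dot{\bm a}_I=O(\epsilon^2).
\end{equation}
No power of $\epsilon$ is assigned to $\bm a_I$. All quantities are power
series in the $\bm a_I$, and the value of a function at a complex point means
its Taylor series. Scalar products involve no complex conjugation. The
Newtonian Lagrangian is $O(\epsilon^4)$, and I keep all terms through
$O(\epsilon^6)$. Since an actual hole has $a\le m$, a term of order
$\epsilon^6$ and degree $n$ in the spins is of post-Newtonian order $n+1$ in
the usual counting.

I make the assumptions customary in the worldline approach. Each body has a
local covariant action, and its divergent self-field terms, which at this
order are pure powers, are dropped. Frequency dependent tides and absorption
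are described by separate terms and are not included. The action of one body
is then
\begin{equation}
m\int d\tau\Big\{-1+\bm a\cdot\bm\omega
+\re\int_0^1(1-s)\,q(-is)\,ds+K\Big\}. \label{act}
\end{equation}
Here $a^\mu$ has fixed length and is orthogonal to the four-velocity $u^\mu$,
and $\bm\omega$ is the angular velocity, relative to Fermi-Walker transport,
of a triad that carries it. The function $q(\lambda)$ is the value of
$(R_{\mu\nu\rho\sigma}+i\,{}^*\!R_{\mu\nu\rho\sigma})u^\mu a^\nu u^\rho
a^\sigma$ at parameter $\lambda$ on the geodesic that leaves the worldline
with tangent $a^\mu$, both vectors being parallel transported. When expanded,
the third term is the multipole series of Refs.~\cite{LS,VS} with the Kerr
coefficients. Its form as an integral in an imaginary direction goes back to
Newman and Janis and was developed for moving bodies in Ref.~\cite{NJ}. The
last term $K$ is an unknown real quadratic form in the tidal tensors and their
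spatial derivatives, with coefficients that depend on $\bm a$.

No other terms are needed. Those containing the Ricci tensor or the covariant
rates of change of $u^\mu$ and $a^\mu$ can be removed by redefining the
variables~\cite{DS}, at the cost of changing $K$. After an integration by
parts, so can those linear in time derivatives of the curvature. Terms cubic
in the curvature, and quadratic terms with a further time derivative or factor
of $m$, lie beyond $O(\epsilon^6)$.

When the field is eliminated in harmonic gauge, the Lagrangian acquires a part
$L_2$ quadratic in the masses and a part $L_3$ cubic in them. The latter is
already $O(\epsilon^6)$ and can be computed with the bodies held at rest. The
linearized field then obeys the harmonic condition, so the gauge fixing term
does not contribute to $L_3$. Following Kol and Smolkin~\cite{KS}, write
\begin{equation}
ds^2=-f\,(dt-\bm A\cdot d\bm x)^2+f^{-1}\gamma_{kl}\,dx^kdx^l . \label{met}
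\end{equation}
For stationary fields the Einstein Lagrangian is
\begin{equation}
\frac1{16\pi}\int\sqrt\gamma\,d^3x\,
\Big\{R(\gamma)-\frac{(\nabla f)^2}{2f^2}+\frac12f^2B^2\Big\},
\qquad \bm B=\nabla\times\bm A ,
\end{equation}
and a body at rest couples to $\bm A$ only through $\bm B$. We may therefore
treat $\bm B$ as independent if we add $\bm B\cdot\nabla\psi$ inside the
braces. Eliminating it gives $\bm B=-\nabla\psi/f^2$, apart from terms
supported on the bodies, whose square is a self-field term. With Ernst's
potentials~\cite{Ern}, defined by $\E=f+i\psi=(1-\xi)/(1+\xi)$, the total
Lagrangian becomes
\begin{equation}
\frac1{16\pi}\int\sqrt\gamma\,d^3x\,
\Big\{R(\gamma)-\frac{2\nabla\xi\cdot\nabla\bar\xi}{(1-\xi\bar\xi)^2}\Big\}
+\sum_IL_I[\xi,\gamma], \label{sig}
\end{equation}
where $L_I$ is the Lagrangian~(\ref{act}) of a body at rest.

If $\xi=0$ the metric is a product and $q$ vanishes, so $L_I$ has no term
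linear in $\gamma_{kl}-\delta_{kl}$ alone. This difference is consequently of
second order and affects~(\ref{sig}) only in fourth order. The integral also
has no term cubic in $\xi$. To the accuracy needed we may thus take $\gamma$
to be flat, and
\begin{equation}
\nabla^2\xi=-8\pi\sum_I\delta L_I/\delta\bar\xi . \label{poi}
\end{equation}
It follows that $L_3$ is the sum of the parts of the $L_I$ quadratic in $\xi$,
each evaluated on the linearized field of the other bodies.

To find $L_I$ we need the connection and curvature of a stationary vacuum
field~\cite{Ern}. In the orthonormal frame of the Killing observers a
self-dual bivector is specified by its electric part, a complex vector
$\bm c$. Along a curve orthogonal to the Killing vector, with projection
$\bm x(\lambda)$, it is parallel if its $\gamma$-covariant derivative is
\begin{equation}
\bm c'=\frac1{2f}\,(\nabla\E\times\bm x')\times\bm c . \label{par}
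\end{equation}
The self-dual part of the derivative of the Killing vector corresponds to a
multiple of $\nabla\E$. Differentiating it with~(\ref{par}) and using the
Ricci identity gives the complex tidal tensor
\begin{equation}
Q_{kl}=\frac12\E_{;kl}
+\frac1{4f}\big\{\E_{,k}\E_{,l}-\gamma_{kl}(\nabla\E)^2\big\}, \label{Q}
\end{equation}
where the semicolon refers to $\gamma$. Its trace vanishes by Ernst's
equation. We have $q=Q_{kl}c^kc^l$ with $\bm c(0)=\bm a$, which also fixes the
orientation used for the dual in~(\ref{act}).

Consider one body at $\bm z$ in a regular harmonic field $\xi$. Put
$\bm g=\nabla\xi$ and
\begin{equation}
U+iV=\xi(\bm z-i\bm a),\qquad
\bm g_*=\bm e+i\bm b=\bm g(\bm z-i\bm a). \label{def}
\end{equation}
Angular brackets will denote an integral over $0\le s\le1$ with the fields
taken at $\bm z-is\bm a$. A subscript $\perp$ denotes the part of a vector
orthogonal to $\bm a$, and
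$\mathsf T\bm g=a^2\bm g-2\bm a(\bm a\cdot\bm g)$. A triad at rest turns with
the vorticity $\bm\omega=-\nabla\psi/(2\sqrt f)$ of the Killing observers. By
Taylor's formula the first three terms of~(\ref{act}) therefore give the
Lagrangian $-m\re W(-i)$, where, with $f_0=f(\bm z)$,
\begin{equation}
W(0)=\sqrt{f_0},\qquad W'(0)=\tfrac12\bm a\cdot\nabla\E(\bm z),\qquad
W''=\sqrt{f_0}\;q .
\end{equation}

The geodesic projects to a geodesic of $\gamma/f$. Write it as
$\bm z+\lambda\sqrt{f_0}\,\bm a+\delta\bm x$, and put
$\bm c=\bm a+\delta\bm c$. To first order in $\xi$,
\begin{equation}
\delta\bm x''=\mathsf T\re\bm g,\qquad \delta\bm c'=a^2\bm g_\perp ,
\label{geo}
\end{equation}
with vanishing initial data. Since $\E=1-2\xi+2\xi^2+\cdots$,
equation~(\ref{Q}) gives to second order
\begin{align}
W&=\sqrt{f_0}
+\frac{\E(\bm z+\lambda\sqrt{f_0}\,\bm a)-\E(\bm z)}{2\sqrt{f_0}}+W_2,
\label{W}\\
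W_2''&=-\delta\bm x\cdot\bm g''-2\,\delta\bm c\cdot\bm g'-a^2\bm g_\perp^2,
\qquad W_2(0)=W_2'(0)=0. \label{W2}
\end{align}
At $\lambda=-i$ the real part of the first two terms of~(\ref{W}) is
\begin{equation}
1-U+\tfrac12U^2-V^2+U\,\bm a\cdot\bm b-\tfrac12(\bm a\cdot\bm b)^2
+\tfrac12\big\{U-\bm a\cdot\bm b-\re\xi(\bm z)\big\}^2 . \label{W1}
\end{equation}
The expression in braces vanishes when $\xi$ is constant or linear. Its square
is thus a quadratic form in the second and higher derivatives of $\xi$ and
$\bar\xi$ at $\bm z$, which is exactly what $K$ is. I write $\simeq$ for
equality up to such forms. Since $\bm g'$, $\bm g''$ and $\bm g-\bm g_*$
contain only these derivatives, we may replace $\bm g$ by $\bm g_*$
in~(\ref{geo}), and~(\ref{W2}) becomes
\begin{equation}
W_2''\simeq-\tfrac12\lambda^2\,\mathsf T\bm e\cdot\bm g''
-2a^2\bm g_{*\perp}\cdot(\lambda\bm g)'+a^2\bm g_{*\perp}^2 .
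\end{equation}
Using $\lambda^2\bm g''=(\lambda^2\bm g)''-4(\lambda\bm g)'+2\bm g$ and
integrating twice, one finds
\begin{equation}
W_2(-i)\simeq
\mathsf T\bm e\cdot\big\{\tfrac12\bm g_*+\langle(1-3s)\bm g\rangle\big\}
+2a^2\bm g_{*\perp}\cdot\langle s\bm g\rangle-\tfrac12a^2\bm g_{*\perp}^2 .
\end{equation}
Combining the real part of this with~(\ref{W1}), we obtain the Lagrangian of
the body at rest,
\begin{equation}
L_I=m\big\{-1+U+\Phi-\bm e\cdot\bm X-(\bm a\times\bm b)\cdot\bm Y
+\tilde K\big\}. \label{Ls}
\end{equation}
Here $\tilde K$ is the sum of $K$ and the quadratic forms set aside above, and
\begin{align}
\Phi&=-\tfrac12U^2+V^2-U\,\bm a\cdot\bm b+V\,\bm a\cdot\bm e
+\tfrac12(\bm a\cdot\bm e)^2+\tfrac12(\bm a\cdot\bm b)^2
-\tfrac12(\bm a\times\bm b)^2, \label{Phi}\\
\bm X&=\mathsf T\re\langle(1-s)\bm g\rangle
+\big(V+2\,\bm a\cdot\re\langle s\bm g\rangle\big)\bm a,\qquad
\bm Y=-2\,\bm a\times\im\langle s\bm g\rangle . \label{XY}
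\end{align}
The linear term $mU$ gives a force $m\bm e$ and a torque $m\,\bm a\times\bm b$.
By~(\ref{poi}) it also gives the field $\xi=m/\zeta$ of an isolated body at
the origin, where $\zeta^2=(\bm x-i\bm a)^2$.

The second step is to show that $\tilde K=0$ for a black hole. Let $\rho+m$,
$\theta$, $\varphi$ be Boyer-Lindquist coordinates. The Kerr solution is
\begin{gather}
\xi=m/\zeta,\qquad \zeta=\rho-ia\cos\theta,\qquad \Delta=\rho^2+a^2-m^2,
\nonumber\\
\gamma=(\zeta\bar\zeta-m^2)(d\rho^2/\Delta+d\theta^2)
+\Delta\sin^2\theta\,d\varphi^2 .
\end{gather}
Up to $O(m^2)$ this $\gamma$ is flat space in spheroidal coordinates, and
$\zeta$ is the function just defined. Now place the body in a weak external
field $\xi_{\rm ext}$, a harmonic polynomial. It remains stationary if
$\bm e=0$ and $\bm a\times\bm b=0$. These conditions do not restrict the tidal
field, since they can always be met by adding a complex linear function to
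$\xi_{\rm ext}$. According to~(\ref{sig}), the perturbation linear in
$\xi_{\rm ext}$ is
\begin{equation}
\delta\xi=\xi_{\rm ext}+m\,\xi_{\rm ind}+O(m^2),\qquad \delta\gamma=O(m),
\label{pert}
\end{equation}
where the induced field $\xi_{\rm ind}$ is the decaying harmonic function
produced in~(\ref{poi}) by the quadratic terms of~(\ref{Ls}). The body
represents a black hole only if the gauge invariant Weyl scalar $\psi_0$ of
this perturbation is the expansion of one that is regular at the horizon.

To compute $\psi_0$, take the bivector $l^{[\mu}m^{\nu]}$ of Kinnersley's
tetrad. Contracting it with $\partial_t$ and dividing by $f$ gives its
electric part which, up to a constant, is
\begin{equation}
\bm c=\frac{(\zeta+m)\bar\zeta}{\zeta\bar\zeta-m^2}\,\bm y,\qquad
\bm y=\frac1{\bar\zeta}\Big\{\partial_\theta-ia\sin\theta\,\partial_\rho
+i\Big(\frac1{\sin\theta}-\frac{a^2\sin\theta}{\Delta}\Big)
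\partial_\varphi\Big\}.
\end{equation}
This vector is null and annihilates $\zeta$, and $\psi_0$ is a constant
multiple of $Q_{kl}c^kc^l$, which vanishes for the Kerr solution. In the
perturbed field $\bm c$ can be kept null by a change of order $\delta\gamma$,
and $(\bm c\cdot\nabla\xi)^2$ is of second order in the perturbation.
Equation~(\ref{Q}) therefore reduces to
$Q_{kl}c^kc^l=-(1+\xi)^{-2}c^kc^l\xi_{;kl}$. The changes in $\bm c$ and in the
connection are $O(m)$ and multiply derivatives of $m/\zeta$. The factor
$(1+\xi)^{-2}=\zeta^2/(\zeta+m)^2$ cancels the only odd powers of $m$ in
$c^kc^l$. Hence, up to a constant factor,
\begin{equation}
\psi_0=y^ky^l\partial_k\partial_l\,(\xi_{\rm ext}+m\,\xi_{\rm ind})+O(m^2).
\label{psi}
\end{equation}
The Cartesian components needed here are, at $m=0$,
\begin{align}
x_1\pm ix_2&=\sqrt\Delta\,\sin\theta\,e^{\pm i\varphi},&
x_3&=\rho\cos\theta,\nonumber\\
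y_1\pm iy_2&=(\cos\theta\mp1)(\rho\pm ia)\,e^{\pm i\varphi}/\sqrt\Delta,&
y_3&=-\sin\theta . \label{cart}
\end{align}

On the other hand, Teukolsky~\cite{Teu} showed that every stationary vacuum
perturbation has $\psi_0=\sum Z_{\ell n}(\rho)\,{}_2Y_{\ell n}(\theta,\varphi)$,
with $\ell\ge2$, $|n|\le\ell$ and
\begin{equation}
\Delta^{-2}(\Delta^3Z')'
+\Big\{\frac{a^2n^2+4ian\rho}{\Delta}-(\ell-2)(\ell+3)\Big\}Z=0 . \label{teu}
\end{equation}
Take $0<a<m$ and put
\begin{equation}
Z=\Delta^{-2}\exp\Big(ian\int_\infty^\rho\frac{d\rho}{\Delta}\Big)P,\qquad
\Delta P''-2(\rho-ian)P'-(\ell-1)(\ell+2)P=0 . \label{Z}
\end{equation}
Regularity at the future horizon $\rho_+=(m^2-a^2)^{1/2}$ means that $P$ is
smooth there. One solution is the polynomial $\sum p_j\rho^j$ of degree
$\ell+2$ with $p_{\ell+2}=1$ and
\begin{equation}
(\ell+2-j)(\ell-1+j)\,p_j
=2ian(j+1)\,p_{j+1}+(a^2-m^2)(j+1)(j+2)\,p_{j+2}. \label{rec}
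\end{equation}
The other is not smooth: it behaves as $(\rho-\rho_+)^{2-ian/\rho_+}$ if
$n\ne0$ and contains a logarithm if $n=0$. These solutions are familiar from
work on the Love numbers of the Kerr solution~\cite{Love}. What matters here
is that, by~(\ref{Z}) and~(\ref{rec}), every coefficient in the expansion of
the regular $Z$ at large $\rho$ is a polynomial in $a$ and $m^2$. It can thus
be ordered in powers of $m$ without ambiguity, and it has no term linear in
$m$.

Compare this with~(\ref{psi}), first at order $m^0$. The term containing
$\xi_{\rm ext}$ solves Teukolsky's equation in flat space, and by~(\ref{cart})
its radial functions are algebraic in $\rho$. So is the regular $Z$ at $m=0$,
because the exponential in~(\ref{Z}) becomes $[(\rho-ia)/(\rho+ia)]^{n/2}$.
Equation~(\ref{teu}) then has only one algebraic solution, up to a factor.
Indeed, the substitution $\rho=iat$,
$Z=\Delta^{-1}(1-t)^{|n-2|/2}(1+t)^{|n+2|/2}J(t)$ turns it into Jacobi's
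equation with parameters $|n-2|$, $|n+2|$ and degree $\ell-\max(2,|n|)$, whose
second solution contains a logarithm. The two expressions for $\psi_0$
therefore agree at order $m^0$, and no response independent of $m$ has to be
added to~(\ref{act}).

At order $m$ the regular solutions allow only a change in their amplitudes.
They behave as $\rho^{\ell-2}$, whereas the contribution of $\xi_{\rm ind}$
decays, so the matching condition is
$y^ky^l\partial_k\partial_l\,\xi_{\rm ind}=0$. Expand $\xi_{\rm ind}$ in
derivatives of $1/\zeta$, that is, in multipoles about the point $i\bm a$. The
monopole and dipole satisfy the condition because
$\bm y^2=\bm y\cdot(\bm x-i\bm a)=0$. If higher multipoles were present, the
lowest of them would give at large $\rho$ the spin raising operator applied
twice to a spherical harmonic with $\ell\ge2$, which is not zero. The
condition therefore holds if and only if $\xi_{\rm ind}$ is a combination of
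$1/\zeta$ and its first derivatives. To first order in $m$, a stationary tidal
field changes only the complex mass and the complex center of a black hole.

By~(\ref{poi}), this means that the variation of the quadratic part
of~(\ref{Ls}), taken about any field with $\bm e=\bm a\times\bm b=0$, must
depend only on the variations of $U$, $V$, $\bm e$ and $\bm b$. The term
$\Phi$ has this property. So do the terms containing $\bm X$ and $\bm Y$,
because their coefficients vanish on such fields. The condition is thus met by
$\tilde K=0$, and any admissible $\tilde K$ must have the property by itself.
But $\tilde K$ is unaffected by adding a constant and a linear function to the
variation of $\xi$, and these can be chosen to cancel the variations of $U$,
$V$, $\bm e$ and $\bm b$. Its variation therefore vanishes in every tidal
field, and
\begin{equation}
\tilde K=0 .
\end{equation}
This determines $K$, and with it $L_3$, to all orders in the spins.

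The third step is to compute $L_2$. Let $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$,
and refer the spin to the rest frame reached by a pure boost from the
symmetric tetrad. For a body at rest this agrees to first order in $h$ with
the frame used above. In flat space
$a^\mu=(\bm a\cdot\bm v,\ \bm a+\frac12\bm v\,\bm a\cdot\bm v)$ to the order
needed. The second term of~(\ref{act}) gives $m\,\bm a\cdot\bm\omega_0$, where
$\bm\omega_0$ is the angular velocity of the triad in this frame, together
with the Thomas term $\frac12m\,\bm a\cdot(\bm v\times\dot{\bm v})$.

Write $\partial_a=a^\mu\partial_\mu$, $h_{ua}=h_{\mu\nu}u^\mu a^\nu$, and so
on. Let $w^\sigma=S^{\rho\sigma}\partial_\rho/m$, with $S^{\rho\sigma}$ the
spin tensor. This operator is the dual of $u\wedge a\wedge\partial$, and up to
$O(\epsilon^2)$ its components are $(\bm v\cdot\bm w,\bm w)$ with
$\bm w=\bm a\times\nabla$. The linearized curvature gives
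\begin{equation}
q(\lambda)=-\tfrac12e^{\lambda\partial_a}\big\{\partial_a^2h_{uu}
-2\partial_a\partial_uh_{ua}+\partial_u^2h_{aa}
+i\,w^\sigma(\partial_ah_{\sigma u}-\partial_uh_{\sigma a})\big\}.
\end{equation}
The proper time and the spin connection contribute $\frac12h_{uu}$ and
$\frac12w^\sigma h_{\sigma u}$ to the integrand of~(\ref{act}). Since the
velocity relative to the tetrad is $\bm v+\frac12\bm A$, the Thomas term
contributes $\frac12(\dot{\bm v}\times\bm a)\cdot\bm A$. With
$\Sigma(x)=\sin x/x$, the part of the integrand linear in $h$ is thus
\begin{multline}
\tfrac12t^{\mu\nu}h_{\mu\nu}+\tfrac12(\dot{\bm v}\times\bm a)\cdot\bm A\\
+\partial_u\Big\{\frac{1-\cos\partial_a}{\partial_a}h_{ua}
-\frac{1-\cos\partial_a}{2\partial_a^2}\,\partial_uh_{aa}
+\frac{1-\Sigma(\partial_a)}{2\partial_a}\,w^\sigma h_{\sigma a}\Big\},
\label{lin}
\end{multline}
where $t^{\mu\nu}=\cos(\partial_a)u^\mu u^\nu
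+\Sigma(\partial_a)u^{(\mu}w^{\nu)}$ is the source found in
Refs.~\cite{VS,Vin}.

The remaining terms of~(\ref{lin}) could be neglected in those papers but are
needed here. Up to a total derivative, the operator $\partial_u$ in front of
the braces is minus the derivative with respect to $u^\mu$ and $a^\mu$ along
$\dot u^\mu=(0,\dot{\bm v})$ and
$\dot a^\mu=(\bm a\cdot\dot{\bm v},\dot{\bm a})$. The resulting Lagrangian is
$O(\epsilon^6)$, so in it we may set $\bm v=0$ and use the stationary field
$h_{00}=2\re\xi$, $h_{kl}=h_{00}\delta_{kl}$, $h_{0k}=A_k$,
$\bm B=2\nabla\im\xi$. The terms in $\dot{\bm v}$ in the derivatives of
$h_{ua}$, $\partial_uh_{aa}$ and $w^\sigma h_{\sigma a}$ are then
$4\,\bm a\cdot\dot{\bm v}\re\xi$, $2a^2\dot{\bm v}\cdot\nabla\re\xi$ and
\[
(\bm a\cdot\dot{\bm v})\,\bm a\cdot\bm B
+(\dot{\bm v}\times\bm a)\cdot\nabla(\bm a\cdot\bm A)
=\partial_a(\dot{\bm v}\times\bm a)\cdot\bm A-\mathsf T\dot{\bm v}\cdot\bm B .
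\]
Only the first term in braces yields a term in $\dot{\bm a}$, since the other
two vanish for a body at rest. The coupling~(\ref{lin}) is therefore
equivalent to $\frac12t^{\mu\nu}h_{\mu\nu}$ plus
\begin{multline}
\mathsf T\dot{\bm v}\cdot\re\langle(1-s)\bm g\rangle
-2\,\bm a\cdot\dot{\bm v}\,\frac{1-\cos\partial_a}{\partial_a}\re\xi\\
+\tfrac12\Sigma(\partial_a)(\dot{\bm v}\times\bm a)\cdot\bm A
-\dot{\bm a}\cdot\frac{\partial}{\partial\bm a}
\Big\{\frac{1-\cos\partial_a}{\partial_a}\,\bm a\cdot\bm A\Big\}. \label{acc}
\end{multline}

Since $L_2$ is a sum over pairs, it is enough to consider bodies 1 and 2. For
such a pair I write $\bm r=\bm z_1-\bm z_2$, $\bm v=\bm v_1-\bm v_2$,
$\bm a=\bm a_1+\bm a_2$, $\nabla=\partial/\partial\bm r$ and
\[
d_I=\bm a_I\cdot\nabla,\qquad \bm w_I=\bm a_I\times\nabla,\qquad
D_I=\bm v_I\cdot\nabla,\qquad \alpha_I=\bm a_I\cdot\bm v_I,
\]
with $d=d_1+d_2$, $\bm w=\bm w_1+\bm w_2$ and $D=D_1-D_2$. The time symmetric
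Green function, after an integration by parts, becomes
$\mathcal G=1/r+\frac12D_1D_2\,r$. The four-gradient acts as
$\partial^{(1)}_\mu=(-D_2,\nabla)$ in $t_1^{\mu\nu}$ and as
$-\partial^{(2)}_\mu$ in $t_2^{\mu\nu}$, where
$\partial^{(2)}_\mu=(-D_1,\nabla)$. Let $w_I^\sigma$ be formed with
$\partial^{(I)}$, and let $C_I$ and $\Sigma_I$ be the functions $\cos$ and
$\Sigma$ of $\hat d_I=a_I\cdot\partial^{(I)}$. With $\Gamma=-u_1\cdot u_2$,
the interaction of the two sources $t^{\mu\nu}$ is
\begin{multline}
\frac{m_1m_2}{u_1^0u_2^0}\Big\{(2\Gamma^2-1)C_1C_2
+2\Gamma\big(C_1\Sigma_2\,w_2\cdot u_1-\Sigma_1C_2\,w_1\cdot u_2\big)\\
+\Sigma_1\Sigma_2\big[\Gamma\,w_1\cdot w_2
-(w_1\cdot u_2)(w_2\cdot u_1)\big]\Big\}\mathcal G . \label{pair}
\end{multline}

Here $w_1\cdot u_2=-\bm v\cdot\bm w_1$, $w_2\cdot u_1=\bm v\cdot\bm w_2$ and
$\Gamma^2=1+v^2$ to the order needed. The products
$u_1\cdot\partial^{(2)}$ and $u_2\cdot\partial^{(1)}$ vanish,
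$\partial^{(1)}\cdot\partial^{(2)}$ annihilates $\mathcal G$ to this order,
and $\nabla^2$ annihilates $1/r$. Expanding two Gram determinants and a double
cross product, one therefore finds
\begin{align}
w_1\cdot w_2&=-\Gamma\,\check d_1\check d_2,\nonumber\\
(\bm v\cdot\bm w_1)(\bm v\cdot\bm w_2)&=-v^2d_1d_2
+D\big(\bm v\cdot\bm a_2\,d_1+\bm v\cdot\bm a_1\,d_2
-\bm a_1\cdot\bm a_2\,D\big),\nonumber\\
d_1\bm w_2-d_2\bm w_1&=\kappa\nabla,\qquad \kappa=\bm a_1\cdot\bm w_2,
\label{id}
\end{align}
where $\check d_I=d_I-\frac12\alpha_ID_I$, so that
$\hat d_1=\check d_1+\alpha_1D$ and $\hat d_2=\check d_2-\alpha_2D$. The
addition formulas for the sine and cosine now reduce~(\ref{pair}) to $m_1m_2$
times
\begin{equation}
\frac{2\Gamma^2-1}{u_1^0u_2^0}\cos(\check d_1+\check d_2)\,\mathcal G
+2\Sigma(d)\,\bm v\cdot\bm w\,\frac1r+D\Theta\,\frac1r, \label{red}
\end{equation}
where
\begin{multline}
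\Theta=\Sigma_1\Sigma_2\big(\alpha_1d_2-\alpha_2d_1
+\bm v\cdot\bm a_2\,d_1+\bm v\cdot\bm a_1\,d_2-\bm a_1\cdot\bm a_2\,D\big)\\
-(\alpha_1-\alpha_2)\sin d+2\,\frac{C_1\Sigma_2-\Sigma_1C_2}{d}\,\kappa .
\end{multline}
From this point on the argument of $C_I$ and $\Sigma_I$ is $d_I$. All the
quotients that occur are entire functions.

Up to a total derivative, the last term of~(\ref{red}) is $-\dot\Theta\,(1/r)$,
where the dot acts on the velocities and spins. It must be combined
with~(\ref{acc}), in which the field of body 2 is
$\xi=m_2e^{-id_2}(1/r)$, $\bm A=2m_2\Sigma_2\bm w_2(1/r)$. Consider first the
terms in $\dot{\bm v}_1$. The third term of~(\ref{acc}) cancels those arising
from $\bm v\cdot\bm a_2\,d_1-\bm a_1\cdot\bm a_2\,D$. The second combines with
the rest to give
\begin{equation}
m_1m_2\,\bm a_1\cdot\dot{\bm v}_1
\Big\{\sin d-2\,\frac{\cos d_2-\cos d}{d_1}\Big\}\frac1r
=m_1\,\bm a_1\cdot\dot{\bm v}_1\big(2\im\langle\xi\rangle-V_1\big).
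\end{equation}
An integration by parts shows that
$\im\langle\xi\rangle=V_1+\bm a_1\cdot\re\langle s\bm g\rangle$. With the
first term of~(\ref{acc}) the total is therefore
$m_1\dot{\bm v}_1\cdot\bm X_1$, where $\bm X_1$ is the vector that appeared
in~(\ref{XY}).

The terms in $\dot{\bm a}_1$ come from the last terms of $\Theta$ and
of~(\ref{acc}). Their sum is $2m_1m_2$ times the following operator acting on
$1/r$:
\begin{equation}
\dot{\bm a}_1\cdot\frac{\partial}{\partial\bm a_1}
\Big\{\frac{\Sigma(d)-\Sigma_2}{d_1}\,\kappa\Big\}
=\Sigma'(d)\,\dot{\bm a}_1\cdot\bm w
+\Big\{\frac{\sin d-\sin d_2}{d_1^2}-\frac{\cos d}{d_1}\Big\}
\dot{\bm a}_1\cdot\bm w_1 ,
\end{equation}
where the last of equations~(\ref{id}) has been used. The expression in braces
on the right equals $\int_0^1s\sin(d_2+sd_1)\,ds$, so its contribution is
$m_1\dot{\bm a}_1\cdot\bm Y_1$. The corresponding results for body 2 follow by
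symmetry.

What is left can be expressed through the complex separation
\begin{equation}
\bm R=\bm r-i\bm a,\qquad R=(\bm R\cdot\bm R)^{1/2},\qquad \bm n=\bm R/R,
\qquad \rho=\re R>0 . \label{R}
\end{equation}
Since $e^{-id}$ replaces $\bm r$ by $\bm R$, the first term of~(\ref{red}) is
$\re(1/R+\mathcal V)$, with
\begin{equation}
\mathcal V=\frac{3v_1^2+3v_2^2-7\bm v_1\cdot\bm v_2
-(\bm n\cdot\bm v_1)(\bm n\cdot\bm v_2)}{2R}
-i\,\frac{(\bm a_1\cdot\bm v_1)(\bm n\cdot\bm v_1)
+(\bm a_2\cdot\bm v_2)(\bm n\cdot\bm v_2)}{2R^2}. \label{V}
\end{equation}
With $\bm R_s=\bm r-is\bm a$, the terms containing $\Sigma(d)$ and
$\Sigma'(d)$ add up to
\begin{equation}
2\re\int_0^1\frac{(\bm v-is\dot{\bm a})\cdot(\bm r\times\bm a)}{R_s^3}\,ds
=\re\frac{2(\bm v-i\dot{\bm a})\cdot(\bm r\times\bm a)}{R\,(\rho^2+a^2)} .
\end{equation}
To do the integral, note that the derivatives of $i\bm a\cdot\bm R_s/R_s$ and
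$\bm r\cdot\bm R_s/R_s$ with respect to $s$ are $(\bm r\times\bm a)^2/R_s^3$
and $s(\bm r\times\bm a)^2/R_s^3$, and that
$(\bm r\times\bm a)^2=(\rho^2+a^2)\{a^2-(\im R)^2\}$.

We can now return to $N$ bodies. A subscript $IJ$ will mean that a quantity is
formed as above with bodies $I$ and $J$ in place of 1 and 2. The
fields~(\ref{def}) at body $I$, and a complex vector potential, are
\begin{equation}
U_I+iV_I=\sum_{J\ne I}\frac{m_J}{R_{IJ}},\quad
\bm e_I+i\bm b_I=-\sum_{J\ne I}\frac{m_J\bm R_{IJ}}{R_{IJ}^3},\quad
\bm{\mathcal A}_I=\sum_{J\ne I}2m_J
\Big\{\frac{\bm r\times\bm a}{R(\rho^2+a^2)}\Big\}_{IJ}. \label{fld}
\end{equation}
Adding $L_2$ and $L_3$ to the free Lagrangians and omitting the rest masses,
we obtain
\begin{align}
L={}&\sum_Im_I\Big\{\tfrac12v^2+\tfrac18v^4+\bm a\cdot\bm\omega_0
+\tfrac12\bm a\cdot(\bm v\times\dot{\bm v})+\tfrac12U
+\re\big[(\bm v-i\dot{\bm a})\cdot\bm{\mathcal A}\big]+\Phi\Big\}_I
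\nonumber\\
&+\sum_{I<J}m_Im_J\re\mathcal V_{IJ}
+\sum_Im_I\Big\{(\dot{\bm v}-\bm e)\cdot\bm X
+(\dot{\bm a}-\bm a\times\bm b)\cdot\bm Y\Big\}_I . \label{L}
\end{align}
The line integrals $\bm X$ and $\bm Y$ arose separately in the stationary
calculation and in the linearized one. In the sum they multiply the lowest
order equations of motion, $\dot{\bm v}_I=\bm e_I$ and
$\dot{\bm a}_I=\bm a_I\times\bm b_I$. These equations may be used in any term
of order $\epsilon^6$, since doing so amounts to a change of order
$\epsilon^2$ in the positions and spin directions~\cite{DS}. The last sum
in~(\ref{L}) can therefore be dropped, and the remaining $\dot{\bm a}_I$
replaced by $\bm a_I\times\bm b_I$.

The Thomas term is $O(\epsilon^5)$ and has to be removed by an explicit shift,
$\bm z_I=\bm x_I+\bm\delta_I$ with
$\bm\delta_I=\frac12\bm a_I\times\dot{\bm x}_I$. The first order change in the
kinetic energy cancels it. The second order change in the kinetic energy and
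the first order change in the Thomas term leave
$(\frac18-\frac12)m_I(\bm a_I\times\ddot{\bm x}_I)^2$, in which
$\ddot{\bm x}_I$ may be replaced by $\bm e_I$. Each pair acquires the term
\begin{equation}
m_Im_J\re\Big\{\bm\delta\cdot\nabla+\tfrac12(\bm\delta\cdot\nabla)^2
-2i(\bm\delta\times\bm v)\cdot\nabla\Big\}\frac1R,\qquad
\bm\delta=\bm\delta_I-\bm\delta_J .
\end{equation}
Its last part comes from the second term of~(\ref{red}), because the curl of
$2\Sigma(d)\bm w\,(1/r)$ is $2\nabla\im(1/R)$. The Lagrangian now contains no
accelerations, and a Legendre transformation gives the final result,
\begin{align}
H={}&\sum_Im_I\Big\{
\tfrac12\big(\bm v-\re\bm{\mathcal A}+\tfrac12\bm a\times\bm e\big)^2
-\tfrac18v^4-\tfrac12U-\Phi\nonumber\\
&\qquad\qquad+\tfrac38(\bm a\times\bm e)^2
-(\bm a\times\bm b)\cdot\im\bm{\mathcal A}\Big\}_I\nonumber\\
&-\sum_{I<J}m_Im_J\re\Big\{\mathcal V
+\frac{2i\,\bm n\cdot(\bm\delta\times\bm v)}{R^2}
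+\frac{3(\bm n\cdot\bm\delta)^2-\delta^2}{2R^3}\Big\}_{IJ}
+O(\epsilon^7). \label{H}
\end{align}
In this formula $\bm v_I$ stands for $\bm p_I/m_I$, the pair variables are
\[
\bm R_{IJ}=\bm x_I-\bm x_J-i(\bm a_I+\bm a_J),\quad
\bm v_{IJ}=\bm v_I-\bm v_J,\quad
\bm\delta_{IJ}=\tfrac12(\bm a_I\times\bm v_I-\bm a_J\times\bm v_J),
\]
and the other quantities are given by~(\ref{Phi}), (\ref{R}), (\ref{V})
and~(\ref{fld}). The equations of motion are
\begin{equation}
\dot{\bm x}_I=\frac{\partial H}{\partial\bm p_I},\qquad
\dot{\bm p}_I=-\frac{\partial H}{\partial\bm x_I},\qquad
\dot{\bm S}_I=\frac{\partial H}{\partial\bm S_I}\times\bm S_I .
\end{equation}
They contain no free coefficients and need no supplementary condition. The
three-body forces and torques come from the products of the sums~(\ref{fld}).

Several limits of~(\ref{H}) can be compared with earlier work. Without spins
it is the EIH Hamiltonian. For two bodies its terms of order $\epsilon^4$ and
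$\epsilon^5$ are equation (2.23) of Ref.~\cite{VS}. The terms of order
$\epsilon^6$ depend on the choice of canonical variables, but for two bodies
the average of their part quadratic in the spins over a circular Kepler orbit
does not. Let $M=m_1+m_2$, $\eta_I=m_I/M$ and $\nu=\eta_1\eta_2$. Let $a_{Iz}$
be the component of $\bm a_I$ normal to the orbit and $\bm a_{Ip}$ its part in
the orbital plane. The average is $m_1m_2M/r^4$ times
\begin{multline}
\big(\tfrac92-\nu\big)a_{1z}a_{2z}+\tfrac38\nu\,\bm a_{1p}\cdot\bm a_{2p}\\
+\Big\{\big(\tfrac74\eta_1+3\eta_2\big)a_{1z}^2
+\tfrac1{16}\big(10\eta_1-8\eta_2-\eta_2^2\big)a_{1p}^2
+(1\leftrightarrow2)\Big\},
\end{multline}
and the Hamiltonians of Steinhoff, Hergt and Sch\"afer~\cite{SHS} have the
same average.

As an application, let two holes move on circles of radii $r_1$ and $r_2$ with
angular velocity $\Omega$. Let their spins be normal to the orbit, with signed
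components $a_1$ and $a_2$, and put $a=a_1+a_2$, $r=r_1+r_2$. Then
$R=\rho=(r^2-a^2)^{1/2}$ is real. Without its last sum and the terms in
$\bm\omega_0$, the Lagrangian~(\ref{L}) becomes
\begin{align}
&\sum_Im_I\big\{\tfrac12\Omega^2r_I^2(1+a_I\Omega)+\tfrac18\Omega^4r_I^4\big\}
+\frac{m_1m_2}{\rho}\big\{1-2a\Omega+\tfrac12\Omega^2(3r^2+r_1r_2)\big\}
\nonumber\\
&\qquad-\Big\{m_1m_2^2\Big(\frac1{2\rho^2}+\frac{a_1a}{\rho^4}
-\frac{a_1^2a^2}{2\rho^6}\Big)+(1\leftrightarrow2)\Big\}.
\end{align}
The orbit makes this expression stationary in $r_1$ and $r_2$. Put
$\sigma=\eta_2a_1+\eta_1a_2$ and $x=(M\Omega)^{2/3}$. At fixed $r$ the terms
$\frac12m_I\Omega^2r_I^2(1+a_I\Omega)$ have the stationary sum
$\frac12\nu M\Omega^2r^2\{1+\sigma\Omega-\nu(a_1-a_2)^2\Omega^2\}$. In the
terms of order $\epsilon^6$ we may set $r_1=\eta_2r$, $r_2=\eta_1r$ and
$\rho=M/x$. Varying $\rho$ in the others, one finds the stationary value $F$
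to be given by
\begin{align}
\frac{F}{\nu M}={}&\tfrac32x+\tfrac12a^2\Omega^2
+\tfrac12(\sigma-4a)\Omega x+\tfrac12a^2\sigma\Omega^3+\tfrac18(9+\nu)x^2
\nonumber\\
&+\big\{\tfrac1{12}(13-3\nu)a^2-\tfrac53a\sigma-\tfrac16\sigma^2
-\tfrac12\nu(a_1-a_2)^2\big\}\Omega^2x\nonumber\\
&+\big\{\tfrac12a^2\sigma^2+\tfrac18(1-3\nu)a^4\big\}\Omega^4 . \label{F}
\end{align}
The binding energy is $\Omega\,\partial F/\partial\Omega-F$. No truncation in
the spins has been made: the next-to-leading terms of sixth and higher even
degree are absent. The corresponding termination at leading order was found in
Ref.~\cite{SSV}.

If body 2 is a gyroscope of small spin, it precesses about the normal at the
rate $-\partial F/\partial S_2$ evaluated at $S_2=0$. With $\beta=a_1\Omega$,
the angle through which it turns in one revolution is
\begin{equation}
\Delta\theta=\pi\eta_1\big\{(3+\eta_2)x-2\beta-(1+\eta_2)\beta^2
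-\big(1+\tfrac13\nu\big)\beta x-(1+2\eta_2-3\nu)\beta^3\big\}
+O(\epsilon^4). \label{th}
\end{equation}
The first two terms do not depend on the nature of the bodies. For a light
gyroscope the first is $3\pi M/r$, in agreement with Refs.~\cite{BO,GPB} and
not with Ref.~\cite{And}. The terms of higher degree provide a further check.
To first order in the mass ratio, with $x_1=(m_1\Omega)^{2/3}$,
\begin{equation}
\frac{\Delta\theta}{2\pi}=\tfrac32x_1-\beta-\tfrac12\beta^2
-\tfrac12\beta x_1-\tfrac12\beta^3+\frac{m_2}{m_1}(\beta+\beta^3),
\end{equation}
and the coefficient of $m_2/m_1$ in the inverse redshift
$(1-\partial F/\partial m_2)^{-1}$ of body 2 is
\begin{equation}
-x_1-\beta^2+\tfrac73\beta x_1+\beta^3-2x_1^2
-\tfrac{86}9\beta^2x_1-2\beta^4 .
\end{equation}
Both expressions agree term by term, through the orders kept here, with
equations (36) and (35) of Ref.~\cite{BK}. The last term is sensitive to the
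part of $K$ of fourth degree in the spin.

I have not obtained the next-to-leading terms that are odd in the spins, which
are $O(\epsilon^7)$. They involve the response of a hole to a slowly varying
tide, which stationary perturbations cannot supply, and Ref.~\cite{BK} finds
that at the fifth power they mix with transcendental functions of $a/m$. For
the even terms this difficulty does not arise, because the stationary response
is a polynomial in $a$ and $m^2$.

\end{document}
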